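\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand\dto{\dashrightarrow}
\newcommand\PP{\mathbb P}
\newcommand\Sc{\mathcal S}
\newcommand\Oc{\mathcal O}
\newcommand\Fitt{\mathfrak F}
\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\ia{\mathfrak a}
\newcommand\ib{\mathfrak b}
\newcommand\sat{\mathrm{sat}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\indeg{indeg}
\DeclareMathOperator\corank{corank}

\title[Fibers of surface parameterizations]{Fibers of surface parameterizations and duality on the intersection of two plane curves}
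\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botbol, Bus\'e and Chardin proved that the corank of a syzygy matrix of a surface parameterization, evaluated at a point, is given by the Hilbert polynomial of the fiber over this point. We give a short proof by linear algebra in the coordinate ring of the intersection of two plane curves. It treats all fibers at once and needs neither birationality nor any local condition on the base points. We also show that one bound stated by these authors for one-dimensional fibers is too small by one, and we prove the sharp bound.
\end{abstract}

\maketitle

\section{Introduction}

In geometric modeling, a surface is usually given as the image of a rational map $\phi:\PP^2\dto\PP^3$. One then wants to know whether a point of space lies on the surface, and how many parameters are sent to it. An implicit equation answers only the first question. The matrices $M(\phi)_\nu$, whose columns are the syzygies of degree $\nu$ of the coordinates of $\phi$, answer both. They go back to the moving surfaces of Sederberg and Chen \cite{SC95}, and their use for implicitization was developed in \cite{BJ03,BC05}.

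The relation between these matrices and the fibers is the main result of Botbol, Bus\'e and Chardin \cite[\S3]{BBC14}. Suppose that $\phi$ is given by forms of degree $d$ generating an ideal $I$, that it is birational onto its image, and that $V(I)$ is finite and locally a complete intersection. They bound the local cohomology of every fiber. They deduce that for $\nu\geq \nu_0:=2d-2-\indeg(I^\sat)$ the corank of $M(\phi)_\nu$ at a point is the value at $\nu$ of the Hilbert polynomial of the fiber. Their proof first bounds the local cohomology of the whole symmetric algebra of $I$. This uses the acyclicity of the approximation complex, a spectral sequence, liaison, duality for Koszul homology and a comparison with the Rees algebra. A specialization theorem from \cite{Cha13} then gives the finite fibers, and a separate argument gives the one-dimensional ones. The later survey \cite[\S3.2 and \S5]{BC21} also reaches finite fibers by specializing the cohomology of the symmetric algebra.

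The purpose of this paper is to give a direct proof, one fiber at a time. After removing a common factor, we pick two coprime curves among the pull-backs of the planes through the given point. Let $\Lambda$ be the finite-dimensional coordinate ring of their intersection. The theorem follows from one observation: for $g$ in the base ideal, every multiple of $g$ in $\Lambda$ is already a multiple by a polynomial of small degree. Beyond the basic properties of local cohomology, we only use the Koszul resolution of two coprime forms. The argument works for any target $\PP^n$ and any finite base locus.

Several ingredients are known. Eisenbud and Ulrich \cite{EU08} study fibers through row ideals, which are colon ideals, and the removal of the common factor comes from \cite[Lemma 10 and proof of Theorem 12]{BBC14}. The duality on $\Lambda$ is the classical one behind the Cayley--Bacharach theorem (see \cite{DGO85,EGH96}). The observation above is a linear algebra form of the usual regularity estimate for a residual scheme, which appears in this context in \cite[\S4]{Tra15}. The resulting bound on the saturation degree is in \cite[Lemma 4]{BBC14} for ideals with at most three local generators (see also \cite[\S1]{HS12}). We prove what we need of all this. Our contribution is to see that one identity in $\Lambda$ controls both $H^0_\mm$ and $H^1_\mm$ of every fiber, so that the cohomology of the symmetric algebra and its specialization are not needed.

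One assertion of \cite{BBC14} has to be corrected. Theorem 12 and Corollary 13(iii) there claim that one-dimensional fibers satisfy $\reg\leq\nu_0-1$ and $a^*\leq\nu_0-2$. Example~\ref{ex} shows that this is false and that the bounds $\nu_0$ and $\nu_0-1$ proved below are sharp. We refer throughout to the arXiv text of \cite{BBC14}, which we have not compared with the journal version.

\medskip

Section~\ref{sec:def} fixes notation and contains the duality argument. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:comp} discusses its computational use and its sharpness, and Section~\ref{sec:bi} applies the same method to maps from $\PP^1\times\PP^1$.

\section{Syzygy matrices and ideals of ternary forms}\label{sec:def}

Let $k$ be a field, $S:=k[s_0,s_1,s_2]$, $\mm:=(s_0,s_1,s_2)$ and $R:=k[x_0,\dots,x_n]$. Let $\phi:\PP^2_k\dto\PP^n_k$ be given by $f_0,\dots,f_n\in S_d$, and let $I$ be the ideal they generate. Our only assumption is that
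\begin{equation}\label{H}\tag{$\mathcal H$}
\text{the $f_i$ have no common factor and } \dim_k I_d\geq 3 .
\end{equation}
It holds whenever $V(I)$ is finite and the image of $\phi$ is a surface. We write $\indeg$ for the least degree of a nonzero form in an ideal, and set
\[
\nu_0:=2d-2-\indeg(I^\sat).
\]
Since $\indeg(I^\sat)\leq d$, we have $\nu_0\geq d-2$.

For a finitely generated graded $S$-module $N$, let $a^i(N)$ be the largest degree in which $H^i_\mm(N)$ is nonzero, or $-\infty$ if there is none. Put $a^*(N):=\max_i a^i(N)$ and $\reg(N):=\max_i (a^i(N)+i)$. The Hilbert polynomial of $N$ satisfies the Grothendieck--Serre formula
\begin{equation}\label{eq:GS}
\dim N_\nu-HP_N(\nu)=\sum_i(-1)^i\dim H^i_\mm(N)_\nu .
\end{equation}

\subsection{Matrix representations and their Fitting ideals}

The symmetric algebra $\Sc_I:=\Sym_S(I)$ is the quotient of $S\otimes_kR$ by the elements $\sum q_ix_i$ with $q_i\in S$ and $\sum q_if_i=0$. We grade it by the degree in the $s_j$. For $\nu\geq 0$, a basis of the syzygies with all $q_i\in S_\nu$ gives a presentation matrix $M(\phi)_\nu$ of the $R$-module $(\Sc_I)_\nu$, with $\binom{\nu+2}{2}$ rows. Its minors of size $\binom{\nu+2}{2}-i$ generate the Fitting ideal $\Fitt^i_\nu(\phi)$.

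For $\pp\in\Proj(R)$ and $\kappa(\pp):=R_\pp/\pp R_\pp$ we set, as in \cite{BBC14},
\[
A^\pp:=\Sc_I\otimes_R\kappa(\pp),\qquad \pi_2^{-1}(\pp):=\Proj(A^\pp)\subset\PP^2_{\kappa(\pp)},
\]
and we call $\pi_2^{-1}(\pp)$ the fiber over $\pp$. When $V(I)$ is locally a complete intersection, $\Sc_I$ defines the graph of $\phi$ (see \cite[\S2.2]{BC21}), so this is the fiber of the projection $\pi_2$ of the graph to $\PP^n$. In general it is the \emph{linear fiber} of \cite{BBCY19}. The cokernel of $M(\phi)_\nu(\pp)$ is $A^\pp_\nu$. Hence
\begin{equation}\label{eq:corank}
\corank M(\phi)_\nu(\pp)=\dim A^\pp_\nu,\qquad
\pp\in V(\Fitt^i_\nu(\phi))\iff \dim A^\pp_\nu\geq i+1 .
\end{equation}

\subsection{Duality on the intersection of two curves}\label{sec:dual}

For the rest of this section $k$ is algebraically closed, and $J=(g_1,\dots,g_m)$ is generated by forms of degree $e\geq1$ without common factor.

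Choose $0\neq\alpha\in J_e$. The elements of $J_e$ divisible by a given prime factor of $\alpha$ form a proper subspace, so some $\beta\in J_e$ is coprime to $\alpha$. Choose coordinates so that the line $s_0=0$ misses the finite set $V(\alpha,\beta)$. Put
\[
\Lambda:=S/(\alpha,\beta,s_0-1),
\]
and let $F_\nu\subset\Lambda$ be the image of $S_\nu$. The $F_\nu$ form an increasing filtration with union $\Lambda$, and $F_\nu=0$ for $\nu<0$. Since $\alpha,\beta,s_0$ is a regular sequence,
\begin{equation}\label{eq:zero}
\text{a form whose class in $\Lambda$ is zero belongs to $(\alpha,\beta)$.}
\end{equation}

Let $L$ be a homogeneous ideal containing $\alpha$ and $\beta$. As $(\alpha,\beta,s_0)$ is $\mm$-primary, the local cohomology of $S/L$ is computed by the two-term complex $S/L\to(S/L)_{s_0}$. Setting $s_0=1$ identifies each graded piece of $(S/L)_{s_0}$ with $\Lambda/L\Lambda$. This gives the exact sequence
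\begin{equation}\label{eq:cech}
0\to H^0_\mm(S/L)_\nu\to (S/L)_\nu\to\Lambda/L\Lambda\to H^1_\mm(S/L)_\nu\to0 .
\end{equation}
Thus a form lies in $L^\sat$ if and only if its class lies in $L\Lambda$, and $H^1_\mm(S/L)_\nu=0$ if and only if $\Lambda=F_\nu+L\Lambda$. The Hilbert polynomial of $S/L$ is the constant $\dim\Lambda/L\Lambda$.

\begin{lem}\label{lem:dual}
One has $F_{2e-2}=\Lambda$, and $F_{2e-3}$ is the kernel of a nonzero linear form $\tau$ on $\Lambda$. The pairing $(u,v)\mapsto\tau(uv)$ is nondegenerate, and $F_j^\perp=F_{2e-3-j}$ for every integer $j$.
\end{lem}

\begin{proof}
By \eqref{eq:zero}, the graded ring $\bigoplus_\nu F_\nu/F_{\nu-1}$ is $G:=S/(\alpha,\beta,s_0)$, the quotient of $T:=k[s_1,s_2]$ by two coprime forms of degree $e$. Computing $\Tor_2^T(G,k)$ from the Koszul resolutions of $k$ and of $G$ gives $\soc(G)(-2)\simeq k(-2e)$. So the socle of $G$ is one-dimensional and lies in degree $2e-2$. As $G$ has finite length, each nonzero homogeneous element has a nonzero multiple in the socle. This proves the first sentence. It also shows that for $u\in F_i\setminus F_{i-1}$ there is $v\in F_{2e-2-i}$ with $\tau(uv)\neq0$.

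If $u\notin F_{2e-3-j}$, then $i\geq 2e-2-j$, so $v\in F_j$ and $u\notin F_j^\perp$. Conversely $F_jF_{2e-3-j}\subset\ker\tau$. Taking $j=2e-2$ gives $\Lambda^\perp=0$.
\end{proof}

\subsection{Local cohomology of $S/J$ and of $S/(J:f)$}

\begin{prop}\label{prop:key}
Let $f\in S$ be a form, let $\rho\leq\indeg\big((J+(f))^\sat\big)$ be an integer, and set $r:=2e-2-\rho$. Then
\[
a^0(S/J)<r+e\qquad\text{and}\qquad a^1(S/(J:f))<r .
\]
\end{prop}

\begin{proof}
Put $\ia:=J\Lambda+f\Lambda$. A form of degree $\rho-1$ whose class is in $\ia$ belongs to $(J+(f))^\sat$, so it is zero. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:perp}
\ia\cap F_r^\perp=\ia\cap F_{\rho-1}=0 .
\end{equation}
Let $g\in\ia$. If $u$ is orthogonal to $gF_r$, then $gu\in\ia\cap F_r^\perp=0$, so $u$ is orthogonal to $g\Lambda$. As the pairing is nondegenerate, we obtain
\begin{equation}\label{eq:key}
g\Lambda=gF_r\qquad\text{for all } g\in\ia .
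\end{equation}

Let $q\in J^\sat$ be a form of degree $\nu\geq r+e$. By \eqref{eq:key} its class lies in $\sum g_i\Lambda=\sum g_iF_{\nu-e}$. So there are $q_i\in S_{\nu-e}$ such that $q-\sum q_ig_i$ has class zero, and $q\in J$ by \eqref{eq:zero}. This is the first inequality.

Let $u\in\Lambda$. By \eqref{eq:key} there is $v\in F_r$ with $f(u-v)=0$. If $q$ is a form with class $u-v$, then $fq\in J$ by \eqref{eq:zero}. Hence $\Lambda=F_r+(J:f)\Lambda$, which is the second inequality.
\end{proof}

\section{Local cohomology and Hilbert functions of the fibers}\label{sec:main}

Fix $\pp\in\Proj(R)$. Syzygies, saturation and local cohomology commute with field extensions, and \eqref{H} is preserved by them. We may therefore replace $k$ by an algebraic closure of $\kappa(\pp)$ and, after a linear change of the $f_i$, assume that $\pp$ is the point $(1:0:\dots:0)$. Set
\[
h:=\gcd(f_1,\dots,f_n),\quad \delta:=\deg h,\quad e:=d-\delta,\quad J:=(f_1/h,\dots,f_n/h).
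\]
By \eqref{H}, two of $f_1,\dots,f_n$ are linearly independent. So $e\geq1$ and $J$ is as in \S\ref{sec:dual}. The ring $C:=S/(J:f_0)$ has dimension at most one, and we denote its constant Hilbert polynomial by $c$.

\begin{lem}\label{lem:fiber}
One has $A^\pp=S/(hJ:f_0)=S/h(J:f_0)$. Hence there is an exact sequence
\begin{equation}\label{eq:ses}
0\to C(-\delta)\xrightarrow{\ h\ }A^\pp\to S/(h)\to0 .
\end{equation}
\end{lem}

\begin{proof}
The equation $\sum q_ix_i$ of a syzygy specializes at $\pp$ to $q_0$, and the polynomials $q_0$ which occur are those with $q_0f_0\in(f_1,\dots,f_n)=hJ$. By \eqref{H}, $h$ is coprime to $f_0$, so it divides each such $q_0$.
\end{proof}

In particular, no fiber is two-dimensional. If $\delta=0$, the fiber is finite of degree $c$, and it is empty when $c=0$. If $\delta>0$, it has dimension one and degree $\delta$.

\begin{thm}[all fibers]\label{thm:main}
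Assume \eqref{H}. For every $\pp\in\Proj(R)$,
\[
a^0(A^\pp)\leq\nu_0-\delta-1,\qquad a^1(A^\pp)\leq\nu_0-1,\qquad a^2(A^\pp)\leq\delta-3\leq\nu_0-2 .
\]
Thus $a^*(A^\pp)\leq\nu_0-1$ and $\reg(A^\pp)\leq\nu_0$. If the fiber is empty, then $\reg(A^\pp)=a^*(A^\pp)\leq\nu_0-1$.
\end{thm}

\begin{proof}
The only local cohomology of $S/(h)$ is $H^2_\mm$, which vanishes in degrees greater than $\delta-3$, and $C$ has only $H^0_\mm$ and $H^1_\mm$. So \eqref{eq:ses} gives $H^3_\mm(A^\pp)=0$ and
\[
a^i(A^\pp)=a^i(C)+\delta\quad(i=0,1),\qquad a^2(A^\pp)\leq\delta-3\leq d-4\leq\nu_0-2 .
\]

Since $h(J+(f_0))\subset I$, we have $h(J+(f_0))^\sat\subset I^\sat$. Proposition~\ref{prop:key} therefore applies with $f=f_0$ and $\rho=\indeg(I^\sat)-\delta$, that is, with $r=\nu_0-\delta$. It gives $a^1(C)+\delta<\nu_0$. Multiplication by $f_0$ embeds $C(-d)$ in $S/J$, so it also gives
\[
a^0(C)+\delta\leq a^0(S/J)-d+\delta<r=\nu_0-\delta .
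\]
Finally, if the fiber is empty, then $A^\pp$ has finite length and its only local cohomology is $H^0_\mm$.
\end{proof}

\begin{cor}[coranks and Fitting ideals]\label{cor:main}
For every $\pp\in\Proj(R)$ and every $\nu\geq\nu_0$,
\[
\corank M(\phi)_\nu(\pp)=HP_{\pi_2^{-1}(\pp)}(\nu)=\delta\nu-\frac{\delta(\delta-3)}{2}+c ,
\]
and $\pp\in V(\Fitt^i_\nu(\phi))$ if and only if this number is at least $i+1$. For a finite fiber, the condition reads $\deg(\pi_2^{-1}(\pp))\geq i+1$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with \eqref{eq:GS} and \eqref{eq:corank}, and read the Hilbert polynomial from \eqref{eq:ses}.
\end{proof}

This completes the proof of the main result. Theorems 12 and 15 of \cite{BBC14} contain two complements: a bound in terms of $\reg(I)$, and the fact that the matrix never vanishes at a point. Both follow from the next lemma.

\begin{lem}\label{lem:three}
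In the situation of Proposition~\ref{prop:key}, assume that $\dim_kJ_e\geq3$. Then $\reg(J)\leq r+e$ and $HP_{S/(J:f)}<\dim S_r$.
\end{lem}

\begin{proof}
As $J\neq(\alpha,\beta)$, the ideal $J\Lambda$ is nonzero. By nondegeneracy, the hyperplane $\ker\tau=F_{2e-3}$ contains no nonzero ideal. Hence $\Lambda=F_{2e-3}+J\Lambda$, and $a^1(S/J)+1\leq 2e-3<r+e$ because $\rho\leq e$. With Proposition~\ref{prop:key}, this gives $\reg(J)=\reg(S/J)+1\leq r+e$.

Up to a shift, $S/(J:f)$ is isomorphic to $(J+(f))/J$, so
\begin{equation}\label{eq:c}
HP_{S/(J:f)}=\dim\ia-\dim J\Lambda .
\end{equation}
This is less than $\dim\ia$, and $\dim\ia\leq\dim F_r\leq\dim S_r$ by \eqref{eq:perp}.
\end{proof}

\begin{prop}\label{prop:comp}
Assume \eqref{H} and $\dim_kI_d\geq4$. For every $\pp\in\Proj(R)$:
\begin{enumerate}
\item[(i)] $\reg(A^\pp)\leq\max\{\nu_0-\delta-1,\ \reg(I)-d\}\leq\nu_0$;
\item[(ii)] $HP_{\pi_2^{-1}(\pp)}(\nu)<\binom{\nu+2}{2}$ for all $\nu\geq\nu_0$.
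\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:three} applied to $I$, with $f=0$ and $r=\nu_0$, gives $\reg(I)\leq\nu_0+d$. Applied to $J$, with $f=f_0$ and $r=\nu_0-\delta$, it gives $\reg(hJ)\leq\nu_0+d-\delta$ and $c<\dim S_{\nu_0-\delta}$. Now (i) follows from the exact sequence
\[
0\to hJ\to I\to A^\pp(-d)\to0 .
\]
For $\nu\geq\nu_0$, the local cohomology of $C$ vanishes in degree $\nu-\delta$. So \eqref{eq:ses} gives $\dim A^\pp_\nu=\dim S_\nu-\dim S_{\nu-\delta}+c<\dim S_\nu$, which is (ii).
\end{proof}

\begin{rem}
Under the hypotheses of \cite{BBC14}, the only case with $\dim_kI_d=3$ is that of a birational map onto a plane, and it forces $\nu_0=0$. Indeed, over a general point of the plane one has $\delta=0$, $c=1$ and $J=(\alpha,\beta)$. By \eqref{eq:c}, the ideal $f_0\Lambda$ is one-dimensional, so it is spanned by $f_0$ and lies in $F_d$. It cannot lie in $F_{2d-3}$, so $d\leq2$. If $d=1$, then $I=\mm$ and $\nu_0=0$. If $d=2$, then $V(I)$ has length $4-1=3$. It lies on no line, because the equation of that line would divide all the $f_i$, so again $\nu_0=0$.

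Theorem~\ref{thm:main} then gives $\reg(A^\pp)\leq0$, and Lemma~\ref{lem:three} gives $\reg(I)=d$, so (i) still holds. The nonzero ideal defining $A^\pp$ is generated in degree at most one, so (ii) holds for $\nu\geq1$. For $\nu=0$, (ii) fails at a general point of the plane, where both sides equal $1$.
\end{rem}

\section{Computational consequences and sharpness}\label{sec:comp}

By Corollary~\ref{cor:main}, for $\nu\geq\nu_0$ the coranks of $M(\phi)_{\nu+1}(\pp)$ and $M(\phi)_\nu(\pp)$ differ by $\delta$, and either of them then determines $c$. This is the principle of the algorithm in \cite[\S4.1]{BBC14}. It therefore computes the Hilbert polynomial of the linear fiber under the sole assumption \eqref{H}.

It is also stated in \cite[\S4.1]{BBC14} that for one-dimensional fibers the corank formula holds in degree $\nu_0-1$. The following example shows that it need not.

\begin{exmp}\label{ex}
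Over any field, consider
\[
\phi=(s_1^3+s_2^3:s_0^2s_1:s_0^2s_2:s_0s_1s_2).
\]
The four cubics are linearly independent. The last three define a quadratic Cremona transformation, so $\phi$ is birational onto a surface. The base locus is the disjoint union of the reduced point $(1:0:0)$ and the complete intersection $V(s_0,s_1^3+s_2^3)$. Thus all the hypotheses of \cite{BBC14} hold, and
\[
I^\sat=(s_0s_1,\ s_0s_2,\ s_1^3+s_2^3),\qquad \nu_0=6-2-2=2 .
\]

At $\pp=(1:0:0:0)$ we have $h=s_0$, and $J=(s_0s_1,s_0s_2,s_1s_2)$ is the ideal of the three coordinate points. The form $f_0$ vanishes only at the first of them, so $J:f_0=(s_0,s_1s_2)$ and
\[
A^\pp=S/(s_0^2,\ s_0s_1s_2).
\]
The fiber is a line with two embedded points, and its Hilbert polynomial is $\nu+3$. At $\nu=\nu_0-1=1$ this polynomial equals $4$, whereas $\dim A^\pp_1=3$. By \eqref{eq:GS} and Theorem~\ref{thm:main},
\[
a^*(A^\pp)=a^1(A^\pp)=\nu_0-1,\qquad\reg(A^\pp)=\nu_0 .
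\]
\end{exmp}

The discrepancy comes from the last line of the proof of \cite[Theorem 12]{BBC14}, where the bound $\nu_0+d-1$ for $\reg(S/I)$ is used for $\reg(I)=\reg(S/I)+1$. Whenever $\reg(I)\leq\nu_0+d-1$ does hold, Theorem~\ref{thm:main} and Proposition~\ref{prop:comp}(i) give $\reg(A^\pp)\leq\nu_0-1$ and $a^*(A^\pp)\leq\nu_0-2$ for one-dimensional fibers, as stated there.

\section{Parameterizations from $\PP^1\times\PP^1$}\label{sec:bi}

The same method proves the bi-graded analogue, whose proof is outlined in \cite[\S6]{BBC14}. Here no duality is needed. Let $S:=k[s_0,s_1,t_0,t_1]$ and $\ib:=(s_0,s_1)(t_0,t_1)$. Let the $f_i$ have bi-degree $d=(d_1,d_2)$ and satisfy \eqref{H}. Bi-degrees are compared componentwise.

\begin{thm}
If $\nu\geq(d_1-1,2d_2-1)$ or $\nu\geq(2d_1-1,d_2-1)$, then $H^i_\ib(A^\pp)_\nu=0$ for all $i$ and all $\pp\in\Proj(R)$.
\end{thm}

\begin{proof}
By symmetry, assume $\nu\geq(d_1-1,2d_2-1)$. Define $h,\delta,e,J,C$ as in Section~\ref{sec:main}, so that \eqref{eq:ses} holds. Choose coprime $\alpha,\beta\in J_e$, and coordinates such that $s_0t_0$ vanishes nowhere on the finite scheme $Y:=V(\alpha,\beta)$. Put $\Lambda:=S/(\alpha,\beta,s_0-1,t_0-1)=H^0(\Oc_Y)$. For bi-homogeneous $L\supset(\alpha,\beta)$, the comparison of local and sheaf cohomology gives \eqref{eq:cech} with $\ib$ in place of $\mm$, and $H^i_\ib(S/L)=0$ for $i\geq2$.

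Let $\mu\geq(e_1-1,2e_2-1)$. The K\"unneth formula gives $H^1(\Oc(\mu-e))=0$ and $H^2(\Oc(\mu-2e))=0$. Twist the Koszul sequence
\[
0\to\Oc(-2e)\to\Oc(-e)^2\to\mathcal I_Y\to0
\]
by $\mu$ and by $\mu+e$. The first twist shows that $S_\mu\to\Lambda$ is onto, so $H^1_\ib(C)_\mu=0$. The second shows that the kernel of $S_{\mu+e}\to\Lambda$ is $(\alpha,\beta)_{\mu+e}$. A form of bi-degree $\mu+e$ with class in $J\Lambda$ therefore has the same class as an element of $S_\mu J_e$, and lies in $J$. So $H^0_\ib(S/J)_{\mu+e}=0$.

Taking $\mu=\nu-\delta$ gives $H^1_\ib(C)_{\nu-\delta}=0$. Taking $\mu=\nu$ gives $H^0_\ib(C)_{\nu-\delta}\subset H^0_\ib(S/J)_{\nu+e}=0$. Finally, $S$ has no local cohomology in bi-degrees $\geq(-1,-1)$, in particular in bi-degrees $\nu$ and $\nu-\delta$. So $S/(h)$ has none in bi-degree $\nu$, and \eqref{eq:ses} concludes the proof.
\end{proof}

\end{document}
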